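\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\lat}{L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cent}{Z}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ball}{B}
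\DeclareMathOperator{\trap}{T}
\setlist{noitemsep}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\begin{document}

\title[Cyclic elements in unit groups of continuous rings]{Cyclic elements and conjugacy classes \\ in unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schneider's theorem that, in the unit group of a non-discrete irreducible, continuous ring, a product of conjugacy classes is dense once their rank distances from the center add up to more than $12$. The proof uses only linear algebra with von Neumann's dimension function, and it lowers the constant to $9$. The same tools show that the unit group is a geodesic metric space and that every unit is a product of $n$ elements of subgroups contained in the closed ball of radius $1/n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

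Von Neumann's continuous rings~\cite{VonNeumannBook} are analogues of matrix rings in which dimension may vary continuously. An irreducible, continuous ring $R$ carries a unique rank function $\rk_{R} \colon R \to [0,1]$, and the \emph{rank metric} $d_{R}(a,b) \defeq \rk_{R}(a-b)$ is bi-invariant on the unit group $\GL(R)$. For non-discrete $R$, Schneider~\cite{Schneider25} proved three theorems about this metric group, all by way of approximation with elements algebraic over the center $\cent(R)$. In this note we work directly with arbitrary units. This shortens the proofs and strengthens the statements.

Our main concern is the first of those theorems, on products of the conjugacy classes $\Cl(g) \defeq \{ ugu^{-1} \mid u \in \GL(R) \}$. Under the hypothesis that the sum below exceeds $12$, the following is~\cite[Theorem~A]{Schneider25}.

\begin{mainthm}[Theorem~\ref{theorem:dense}]\label{theorem:a} Suppose that $g_{1},\ldots,g_{m}$ are units of a non-discrete irreducible, continuous ring $R$ with $\sum_{i=1}^{m} d_{R}(g_{i},\cent(R)) \geq 9$. Then
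\[
	\GL(R) \, = \, \overline{\Cl(g_{1})\cdots \Cl(g_{m})} .
\]
In particular, $\Cl(g)^{m}$ is dense whenever $g \in \GL(R)\setminus \cent(R)$ and $m \geq 9/d_{R}(g,\cent(R))$. \end{mainthm}

It follows that $\GL(R)$ is topologically simple modulo its center (Corollary~\ref{corollary:simple}). Carderi and Thom~\cite{CarderiThom} had shown this for the rank completion of the union of the rings $\M_{2^{n}}(F)$ over a finite field $F$. Schneider~\cite{SchneiderSimple} has since proved that the quotient is even abstractly simple, and has deduced bounded normal generation from Bergman's property. That deduction gives no bound in terms of the rank metric.

The proof of the covering theorem in~\cite{Schneider25}, the only one known to us, is a reduction to finite matrices. It rests on the density of algebraic elements, due to von Neumann and Halperin~\cite{Halperin62}, and on the resulting approximation of units by elements of embedded special linear groups, due to Bernard and Schneider~\cite{BernardSchneider}. A Skolem--Noether argument aligns the embeddings, and the rational canonical form then allows one to apply the covering theorem of Rodgers and Saxl~\cite{RodgersSaxl}. We use none of these results. Call a unit $x$ \emph{$n$-cyclic} if $R = U \oplus xU \oplus \ldots \oplus x^{n-1}U$ for some principal right ideal $U$. Theorem~\ref{theorem:a} results from four elementary facts.
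\begin{itemize}
	\item[---\,] Any two $n$-cyclic units are conjugate up to an error of rank at most $1/n$ (Lemma~\ref{lemma:conjugate}).
	\item[---\,] Every unit is a product of two $n$-cyclic ones (Proposition~\ref{proposition:factorization}).
	\item[---\,] The product of two $2$-cyclic classes contains an $n$-cyclic unit (Lemma~\ref{lemma:two.classes}).
	\item[---\,] A product of classes whose distances from the center add up to at least $3/2$ contains a $2$-cyclic unit (Proposition~\ref{proposition:two.cyclic}).
\end{itemize}
By the first three, any four $2$-cyclic classes have a dense product, and the fourth supplies such classes. The main point is that the third fact follows from the second, applied in dimension $1/2$, by one multiplication of $2 \times 2$ matrices.

Several ingredients have precedents. The second fact is a case of a theorem of Vaserstein and Wheland~\cite{VasersteinWheland} on companion matrices over rings of stable rank one; we include a short proof. The first is the linear version of the usual comparison of Rokhlin towers. Passing through cyclic matrices, and multiplying companion matrices to get triangular ones, are familiar devices in covering problems over fields (cf.~\cite{Lev,RodgersSaxl}). Finally, Thom and Wang~\cite[Section~4]{ThomWang}, in their work on additive commutators, use a maximality argument that leaves a central compression, close to our Lemmas~\ref{lemma:scalar} and~\ref{lemma:displacement}.

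The other two theorems of~\cite{Schneider25} can be treated in a few lines each. By~\cite[Theorem~B]{Schneider25}, every algebraic unit is joined to $1$ by a geodesic. Algebraicity turns out to be unnecessary.

\begin{mainthm}[Theorem~\ref{theorem:geodesic}]\label{theorem:b} For every non-discrete irreducible, continuous ring $R$, any two points of $(\GL(R),d_{R})$ are joined by a geodesic. \end{mainthm}

Write $\ball_{r}$ for the closed ball of radius $r$ about $1$ in $\GL(R)$, and $\trap(\ball_{r})$ for the union of the subgroups lying in it. By~\cite[Theorem~C]{Schneider25}, the set $\trap(\ball_{1/n})^{n}$ contains the algebraic units and is dense, and $\trap(\ball_{1/n})^{n+1} = \GL(R)$. These assertions are all contained in the following.

\begin{mainthm}[Theorem~\ref{theorem:small}]\label{theorem:c} For every non-discrete irreducible, continuous ring $R$ and every $n \in \N_{>0}$, one has $\GL(R) = \trap(\ball_{1/n})^{n}$. \end{mainthm}

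In both cases, a choice of common complements replaces the continuous triangularization theorem~\cite{SchneiderGAFA} used in~\cite{Schneider25}. Related factorizations into small balls were obtained by Jiang~\cite{Jiang} for rank completions of direct limits of matrix rings.

Section~\ref{section:dimension} lists the facts about dimension that we take from the literature. Section~\ref{section:cyclic} deals with cyclic elements, and Section~\ref{section:dense} completes the proof of Theorem~\ref{theorem:a}. Theorems~\ref{theorem:b} and~\ref{theorem:c} are proved in Section~\ref{section:geodesics}.

\section{Dimension in continuous rings}\label{section:dimension}

This preliminary section fixes notation and recalls the basic properties of von Neumann's dimension function. General references are~\cite{VonNeumannBook,GoodearlBook}.

A unital ring $R$ is \emph{regular} if $a \in aRa$ for each $a \in R$. Its principal right ideals are then exactly the direct summands of the right module $R_{R}$, that is, the sets $eR$ with $e$ idempotent. We call them \emph{subspaces}. Under sum and intersection they form a complemented, modular lattice $\lat(R)$. In particular, for subspaces $A \subseteq B$ there is a \emph{complement of $A$ in $B$}, i.e., a subspace $C$ with $B = A \oplus C$. The ring is \emph{continuous} if $\lat(R)$ is complete and the identity
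\begin{equation}\label{eq:continuity}
	A \cap \bigvee \mathcal{C} \, = \, \bigvee\nolimits_{C \in \mathcal{C}} (A \cap C)
\end{equation}
and its dual hold for all subspaces $A$ and all chains $\mathcal{C} \subseteq \lat(R)$. It is \emph{irreducible} if it is non-zero and has no non-trivial decomposition as a direct product.

\emph{From now on, $R$ is an irreducible, continuous ring whose rank metric is non-discrete.} We abbreviate $G \defeq \GL(R)$, $K \defeq \cent(R)$ and $d \defeq d_{R}$. The ring $R$ is simple~\cite[Corollary~13.26]{GoodearlBook}. Left multiplication identifies $R$ with $\End(R_{R})$, and hence $G$ with $\Aut(R_{R})$. All maps between subspaces are understood to be right $R$-linear.

\begin{thm}[{\cite[Part~I, Chapters~VI--VII, and Part~II, Chapter~XVII]{VonNeumannBook}}]\label{theorem:dimension} The function $\dim \colon \lat(R) \to [0,1], \, aR \mapsto \rk_{R}(a)$ is well defined, and the following hold for all subspaces $A,B$.
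\begin{enumerate}
	\item $\dim R = 1$, and $\dim A = 0$ if and only if $A = 0$.
	\item $\dim (A+B) + \dim (A \cap B) = \dim A + \dim B$.
	\item $\dim A = \dim B$ if and only if $A \cong B$, if and only if $A$ and $B$ have a common complement in $R$.
	\item If $A \subseteq B$, then every number in $[\dim A,\dim B]$ is the dimension of a subspace between $A$ and $B$.
\end{enumerate} \end{thm}

We will use these rules freely, along with some immediate consequences.

\begin{remark}\label{remark:basic} \begin{enumerate}
	\item\label{remark:basic.1} Two subspaces of equal dimension contained in a subspace $V$ have a common complement in $V$: intersect $V$ with a common complement in $R$.
	\item\label{remark:basic.2} If $\dim A, \dim B \leq t \leq 1$, then some subspace of dimension $1-t$ meets both $A$ and $B$ trivially: enlarge both to dimension $t$ and take a common complement.
	\item\label{remark:basic.3} If $V = \bigoplus_{i=1}^{n} A_{i} = \bigoplus_{i=1}^{n} B_{i}$ with $\dim A_{i} = \dim B_{i}$ for all $i$, then some automorphism of $V$ maps each $A_{i}$ onto $B_{i}$.
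	\item\label{remark:basic.4} If $a,b \in R$ agree on a subspace $A$, then $d(a,b) \leq 1-\dim A$. Indeed, $a-b = (a-b)(1-e)$ for any idempotent $e$ with $A = eR$.
\end{enumerate} \end{remark}

Common complements can be chosen compatibly along a flag.

\begin{lem}\label{lemma:flags} Let $V$ be a subspace, $h \in \Aut(V)$ and $n \in \N_{>0}$. There are subspaces $0 = F_{0} \subseteq \ldots \subseteq F_{n} = V$ and $V = C_{0} \supseteq \ldots \supseteq C_{n} = 0$ such that, for all $k$,
\[
	\dim F_{k} \, = \, \tfrac{k}{n}\dim V, \qquad V \, = \, F_{k} \oplus C_{k} \, = \, hF_{k} \oplus C_{k} .
\] \end{lem}

\begin{proof} Take any chain $(F_{k})$ with these dimensions and put $C_{n} \defeq 0$. Given $C_{k}$ with $k \geq 1$, the subspaces $F_{k-1} \oplus C_{k}$ and $hF_{k-1} \oplus C_{k}$ have equal dimension, hence a common complement $D$ in $V$. Put $C_{k-1} \defeq C_{k} \oplus D$. \end{proof}

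\section{Cyclic elements}\label{section:cyclic}

In this section we show that four $2$-cyclic conjugacy classes always have a dense product (Proposition~\ref{proposition:four.classes}). Throughout, $n$ denotes a positive integer.

\begin{definition} An automorphism $x$ of a subspace $V$ is \emph{$n$-cyclic} if there is a subspace $U \subseteq V$, called a \emph{base} for $x$, such that
\[
	V \, = \, U + xU + \ldots + x^{n-1}U, \qquad \dim U \, = \, \tfrac{1}{n}\dim V .
\] \end{definition}

Given the first equation, the second says precisely that the sum is direct. Conjugates of $n$-cyclic automorphisms are clearly $n$-cyclic.

\begin{lem}\label{lemma:conjugate} If $x,y \in G$ are $n$-cyclic, then $d(x,uyu^{-1}) \leq \tfrac{1}{n}$ for some $u \in G$. \end{lem}

\begin{proof} Let $X$ and $Y$ be bases for $x$ and $y$, and let $\phi \colon Y \to X$ be an isomorphism. Define $u \in G$ by $uy^{i}v \defeq x^{i}\phi(v)$ for $v \in Y$ and $0 \leq i < n$. Then $xu$ and $uy$ agree on $\bigoplus_{i=0}^{n-2} y^{i}Y$, so $d(x,uyu^{-1}) = d(xu,uy) \leq \tfrac{1}{n}$ by Remark~\ref{remark:basic}\ref{remark:basic.4}. \end{proof}

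\begin{prop}[cf.~\cite{VasersteinWheland}]\label{proposition:factorization} Every automorphism $h$ of a subspace $V$ is a product of two $n$-cyclic automorphisms of $V$. \end{prop}

\begin{proof} With $F_{k}$ and $C_{k}$ as in Lemma~\ref{lemma:flags}, put $V_{k} \defeq F_{k} \cap C_{k-1}$ and $W_{k} \defeq hF_{k} \cap C_{k-1}$ for $1 \leq k \leq n$. The modular law gives
\[
	F_{k} = F_{k-1} \oplus V_{k}, \qquad hF_{k} = hF_{k-1} \oplus W_{k}, \qquad C_{k-1} = V_{k} \oplus C_{k} = W_{k} \oplus C_{k} .
\]
Thus $V = \bigoplus_{k} V_{k} = \bigoplus_{k} W_{k}$, with all summands of dimension $\tfrac{1}{n}\dim V$. Choose $x \in \Aut(V)$ with $xV_{1} = W_{n}$ and $xV_{k+1} = W_{k}$ for $1 \leq k < n$, and let $y \defeq x^{-1}h$. For $1 \leq k < n$, we have
\begin{align*}
	C_{k} + xC_{k} \, &= \, (W_{k+1} + \ldots + W_{n}) + (W_{k} + \ldots + W_{n-1}) \, = \, C_{k-1}, \\
	F_{k} + yF_{k} \, &= \, (V_{1} + \ldots + V_{k}) + (V_{2} + \ldots + V_{k+1}) \, = \, F_{k+1} .
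\end{align*}
By induction, $V = \sum_{i=0}^{n-1} x^{i}C_{n-1} = \sum_{i=0}^{n-1} y^{i}F_{1}$. So both factors of $h = xy$ are $n$-cyclic. \end{proof}

\begin{lem}\label{lemma:two.classes} If $g,h \in G$ are $2$-cyclic, then $\Cl(g)\Cl(h)$ contains an $n$-cyclic element. \end{lem}

\begin{proof} Fix a subspace $V$ of dimension $\tfrac{1}{2}$. Identify $R_{R}$ with $V \times V$, and thereby $R$ with $\M_{2}(\End(V))$. If $\phi$ is an isomorphism from $V$ onto a base for $h$, then $(v,w) \mapsto \phi(v) + h\phi(w)$ is a unit. Using this change of coordinates, and the analogous one for $g$ with the two coordinates interchanged, we find conjugates
\[
	\begin{pmatrix} * & 1 \\ b & 0 \end{pmatrix} \in \Cl(g), \qquad \begin{pmatrix} 0 & a \\ 1 & * \end{pmatrix} \in \Cl(h) .
\]
These matrices being invertible, $a,b \in \Aut(V)$. By Proposition~\ref{proposition:factorization}, we may write $ab = xy$ with $n$-cyclic $x,y \in \Aut(V)$. Conjugating the first matrix by $\diag(x,1)$ and using $x^{-1}a = yb^{-1}$, we see that $\Cl(g)\Cl(h)$ contains
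\[
	z \, \defeq \, \begin{pmatrix} * & x \\ bx^{-1} & 0 \end{pmatrix} \begin{pmatrix} 0 & a \\ 1 & * \end{pmatrix} \, = \, \begin{pmatrix} x & * \\ 0 & byb^{-1} \end{pmatrix} .
\]
Let $X$ and $Y$ be bases for $x$ and $byb^{-1}$. Then $\sum_{i=0}^{n-1} z^{i}(X \times Y)$ contains $V \times 0$ and projects onto the second factor, so it equals $V \times V$. As $\dim (X \times Y) = \tfrac{1}{2n} + \tfrac{1}{2n} = \tfrac{1}{n}$, the unit $z$ is $n$-cyclic. \end{proof}

\begin{prop}\label{proposition:four.classes} If $h_{1},\ldots,h_{4} \in G$ are $2$-cyclic, then $\Cl(h_{1})\cdots\Cl(h_{4})$ is dense in~$G$. \end{prop}

\begin{proof} Given $h \in G$ and $n \in \N_{>0}$, write $h = xy$ with $n$-cyclic $x,y \in G$ (Proposition~\ref{proposition:factorization}). Products of conjugacy classes are invariant under conjugation, so Lemmas~\ref{lemma:two.classes} and~\ref{lemma:conjugate} provide $x' \in \Cl(h_{1})\Cl(h_{2})$ and $y' \in \Cl(h_{3})\Cl(h_{4})$ with $d(x,x') \leq \tfrac{1}{n}$ and $d(y,y') \leq \tfrac{1}{n}$. By bi-invariance, $d(h,x'y') \leq \tfrac{2}{n}$. \end{proof}

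\section{Dense products of conjugacy classes}\label{section:dense}

To prove Theorem~\ref{theorem:a}, it remains to produce $2$-cyclic elements, that is, units moving some subspace of dimension $\tfrac{1}{2}$ off itself. We first show that a unit far from the center moves a large subspace off itself (Lemma~\ref{lemma:displacement}), and then that such displacements can be added up (Lemma~\ref{lemma:step}). We begin with a standard characterization of scalars.

\begin{lem}\label{lemma:scalar} Let $e \in R$ be idempotent and let $b \in eRe$. If $bX \subseteq X$ for every subspace $X \subseteq eR$, then $b \in Ke$. \end{lem}

\begin{proof} We may assume that $e \ne 0$. The element $b$ commutes with each idempotent of $eRe \cong \End(eR)$, because it preserves its image and its kernel. Halving $eR$ shows that $eRe$ is a ring of $2 \times 2$ matrices. Such a ring is generated by idempotents: a matrix supported on one off-diagonal position is a difference of two idempotents, and a matrix supported on one diagonal position is a product of two matrices of the former kind. Hence $b$ is central in $eRe$.

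As $R$ is simple, we can write $1 = \sum_{i} p_{i}eq_{i}$. Put $\lambda \defeq \sum_{i} p_{i}bq_{i}$. For all $r \in R$,
\[
	\lambda re \, = \, \sum\nolimits_{i} p_{i}b(eq_{i}re) \, = \, \sum\nolimits_{i} p_{i}(eq_{i}re)b \, = \, rb .
\]
Thus $\lambda e = b$, and $(\lambda s - s\lambda)re = srb - srb = 0$ for all $r,s \in R$. Since $1 = \sum_{i} p_{i}eq_{i}$, the latter implies that $\lambda \in K$. \end{proof}

\begin{lem}\label{lemma:displacement} For every $g \in G$ there is a subspace $U$ such that
\[
	U \cap gU \, = \, 0, \qquad \dim U \, \geq \, \tfrac{1}{3}d(g,K) .
\] \end{lem}

\begin{proof} Consider the subspaces $U$ with $U \cap gU = 0$. If $J$ is the join of a chain $\mathcal{C}$ of such subspaces, then $J \cap gJ = \bigvee_{U,U' \in \mathcal{C}} (U \cap gU') = 0$ by~\eqref{eq:continuity}, as $g$ induces an automorphism of $\lat(R)$. So Zorn's lemma yields a maximal such $U$. Put $W \defeq U \oplus gU$ and choose an idempotent $e$ with $W = (1-e)R$.

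Let $X \subseteq eR$ be a subspace, and let $Y$ be a complement of $X \cap g^{-1}(W+X)$ in $X$. Then $Y \cap W = 0$ and $gY \cap (W+X) = 0$, so the sum $U + gU + Y + gY$ is direct. Maximality of $U$ forces $Y = 0$. This means that $gX \subseteq W+X$, whence $egeX \subseteq X$.

By Lemma~\ref{lemma:scalar}, there is $\lambda \in K$ with $e(g-\lambda)e = 0$, i.e., $(g-\lambda)eR \subseteq W$. Since $R = eR \oplus W$, we obtain
\[
	(g-\lambda)R \, \subseteq \, W + gW \, = \, U + gU + g^{2}U ,
\]
and therefore $d(g,\lambda) \leq 3\dim U$. \end{proof}

\begin{lem}\label{lemma:step} Let $g \in G$, and let $A,B$ be subspaces of dimension $\tfrac{1}{2}$. Then there exists $x \in \Cl(g)$ such that
\[
	\dim (A \cap xB) \, \leq \, \max \left\{ 0, \, \dim (A \cap B) - \tfrac{1}{3}d(g,K) \right\} .
\] \end{lem}

\begin{proof} Take $U$ from Lemma~\ref{lemma:displacement}; note that $\dim U \leq \tfrac{1}{2}$. Inside a complement of $gU$ that contains $U$, choose a subspace $H \supseteq U$ of dimension $\tfrac{1}{2}$. As $gU$ lies in $gH$ and meets $H$ trivially,
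\[
	s \, \defeq \, \dim (H \cap gH) \, \leq \, \tfrac{1}{2} - \dim U \, \leq \, \tfrac{1}{2} - \tfrac{1}{3}d(g,K) .
\]
Let $B'$ be a complement of $A \cap B$ in $B$. Choose a subspace $B_{0} \subseteq B$ of dimension $s$ with $B_{0} \subseteq B'$ or $B_{0} \supseteq B'$. In the first case $A \cap B_{0} = 0$, and in the second $B_{0} = B' \oplus (A \cap B_{0})$. Hence
\begin{equation}\label{eq:step}
	\dim (A \cap B_{0}) \, = \, \max \{ 0, \, s - \dim B' \} \, \leq \, \max \left\{ 0, \, \dim (A \cap B) - \tfrac{1}{3}d(g,K) \right\} .
\end{equation}
Both $B$ and $A+B_{0}$ have dimension at most $\tfrac{1}{2}+s$, so by Remark~\ref{remark:basic}\ref{remark:basic.2} some subspace $D$ of dimension $\tfrac{1}{2}-s$ meets both trivially. Then $C \defeq B_{0} \oplus D$ has dimension $\tfrac{1}{2}$, and $B \cap C = (A+B_{0}) \cap C = B_{0}$ by the modular law. In particular, $A \cap C = A \cap B_{0}$.

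Now $R$ is the direct sum of $B \cap C$, a complement of it in $B$, a complement of it in $C$, and a complement of $B+C$ in $R$. These summands have dimensions $s$, $\tfrac{1}{2}-s$, $\tfrac{1}{2}-s$, $s$, and the same is true with $(H,gH)$ in place of $(B,C)$. By Remark~\ref{remark:basic}\ref{remark:basic.3}, there is $u \in G$ with $uH = B$ and $ugH = C$. So $x \defeq ugu^{-1}$ maps $B$ onto $C$, and~\eqref{eq:step} is the desired estimate. \end{proof}

\begin{prop}\label{proposition:two.cyclic} If $g_{1},\ldots,g_{k} \in G$ and $\sum_{i=1}^{k} d(g_{i},K) \geq \tfrac{3}{2}$, then $\Cl(g_{1})\cdots \Cl(g_{k})$ contains a $2$-cyclic element. \end{prop}

\begin{proof} Fix a subspace $A$ of dimension $\tfrac{1}{2}$. For $i = k,\ldots,1$ in turn, apply Lemma~\ref{lemma:step} to $g_{i}$ and $B = x_{i+1}\cdots x_{k}A$ to obtain $x_{i} \in \Cl(g_{i})$. Then $x \defeq x_{1}\cdots x_{k}$ satisfies
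\[
	\dim (A \cap xA) \, \leq \, \max \left\{ 0, \, \tfrac{1}{2} - \tfrac{1}{3}\sum\nolimits_{i=1}^{k} d(g_{i},K) \right\} \, = \, 0 ,
\]
so $R = A \oplus xA$. \end{proof}

The main result now follows by counting.

\begin{thm}\label{theorem:dense} If $g_{1},\ldots,g_{m} \in G$ and $\sum_{i=1}^{m} d(g_{i},K) \geq 9$, then $\Cl(g_{1})\cdots \Cl(g_{m})$ is dense in $G$. In particular, $\Cl(g)^{m}$ is dense whenever $g \in G\setminus K$ and $m \geq 9/d(g,K)$. \end{thm}

\begin{proof} Cut three consecutive blocks off the front of $(g_{1},\ldots,g_{m})$, ending each as soon as its distances from $K$ add up to at least $\tfrac{3}{2}$. Since $d \leq 1$, each of these blocks has sum less than $\tfrac{5}{2}$. The remaining terms therefore form a fourth block with sum greater than $9 - \tfrac{15}{2} = \tfrac{3}{2}$. By Proposition~\ref{proposition:two.cyclic}, the product of the classes in the $j$-th block contains a $2$-cyclic element $h_{j}$, and hence all of $\Cl(h_{j})$. Thus
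\[
	\Cl(g_{1})\cdots \Cl(g_{m}) \, \supseteq \, \Cl(h_{1})\Cl(h_{2})\Cl(h_{3})\Cl(h_{4}) ,
\]
which is dense by Proposition~\ref{proposition:four.classes}. For the last assertion, note that the center $K$ of the Hausdorff topological ring $R$ is closed, so $d(g,K) > 0$. \end{proof}

\begin{cor}[{\cite[Corollary~A]{Schneider25}}]\label{corollary:simple} Every non-trivial conjugacy class of $G/\cent(G)$ has a dense power. In particular, $G/\cent(G)$ is topologically simple. \end{cor}

\begin{proof} An element of $G\setminus \cent(G)$ lies outside $K$, so Theorem~\ref{theorem:dense} applies to it. \end{proof}

\section{Geodesics and small subgroups}\label{section:geodesics}

This final section, which does not depend on Sections~\ref{section:cyclic} and~\ref{section:dense}, contains the proofs of Theorems~\ref{theorem:b} and~\ref{theorem:c}. Both rest on one observation: if $h \in G$ and $R = F \oplus C = hF \oplus C$, then the endomorphism of $R_{R}$ that equals $h$ on $F$ and the identity on $C$ is a unit. We denote it by $h_{F,C}$.

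A \emph{geodesic} between two points is an isometric embedding of a compact real interval that maps its endpoints to them. A \emph{midpoint} of $x$ and $y$ is a point at distance $\tfrac{1}{2}d(x,y)$ from both. If all pairs of points in a complete metric space have midpoints, then all pairs are joined by geodesics~\cite[Theorem~2.4.16(1)]{BuragoBuragoIvanov}.

\begin{thm}\label{theorem:geodesic} Any two points of $(G,d)$ are joined by a geodesic. \end{thm}

\begin{proof} The space $(R,d)$ is complete~\cite[II.XVII, Theorem~17.4]{VonNeumannBook}. So is $(G,d)$, because inversion is an isometry and multiplication is continuous. By invariance, it thus suffices to find a midpoint of $1$ and a given $h \in G$.

Let $a \defeq h-1$ and $r \defeq \rk_{R}(a)$, and choose $b \in R$ with $aba = a$. Then $h$ fixes the subspace $N \defeq (1-ba)R$ pointwise, and $\dim N = 1-r$, as $ba$ is an idempotent of rank $r$. Take a subspace $F \supseteq N$ of dimension $1-\tfrac{r}{2}$ and a common complement $C$ of $F$ and $hF$. The unit $h_{F,C}$ agrees with $h$ on $F$ and with $1$ on $N \oplus C$. Both subspaces have dimension $1-\tfrac{r}{2}$, so $h_{F,C}$ is within $\tfrac{r}{2}$ of both $h$ and $1$. By the triangle inequality, it is a midpoint. \end{proof}

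\begin{thm}\label{theorem:small} $G = \trap(\ball_{1/n})^{n}$ for every $n \in \N_{>0}$. \end{thm}

\begin{proof} Let $h \in G$. Apply Lemma~\ref{lemma:flags} with $V = R$ and put $h_{k} \defeq h_{F_{k},C_{k}}$, so that $h_{0} = 1$ and $h_{n} = h$. For $1 \leq k \leq n$, the units $h_{k-1}$ and $h_{k}$ agree on $F_{k-1} \oplus C_{k}$, which has dimension $1-\tfrac{1}{n}$. The pointwise stabilizer of this subspace is thus a subgroup of $G$ that contains $h_{k-1}^{-1}h_{k}$ and, by Remark~\ref{remark:basic}\ref{remark:basic.4}, lies in $\ball_{1/n}$. Therefore
\[
	h \, = \, (h_{0}^{-1}h_{1})(h_{1}^{-1}h_{2})\cdots (h_{n-1}^{-1}h_{n}) \, \in \, \trap(\ball_{1/n})^{n} . \qedhere
\] \end{proof}

\begin{thebibliography}{99}

\bibitem{BernardSchneider} J.~Bernard and F.\,M.~Schneider, \emph{Width bounds and Steinhaus property for unit groups of continuous rings}, arXiv:2412.17480.

\bibitem{BuragoBuragoIvanov} D.~Burago, Yu.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

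\bibitem{CarderiThom} A.~Carderi and A.~Thom, \emph{An exotic group as limit of finite special linear groups}, Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 257--273.

\bibitem{GoodearlBook} K.\,R.~Goodearl, \emph{Von Neumann regular rings}, Pitman, 1979.

\bibitem{Halperin62} I.~Halperin, \emph{Von Neumann's arithmetics of continuous rings}, Acta Sci. Math. (Szeged) \textbf{23} (1962), 1--17.

\bibitem{Jiang} B.~Jiang, \emph{Exotic unit groups of Sylvester rank completions}, arXiv:2609.24212.

\bibitem{Lev} A.~Lev, \emph{Products of cyclic conjugacy classes in the groups $\mathrm{PSL}(n,F)$}, Linear Algebra Appl. \textbf{179} (1993), 59--83.

\bibitem{VonNeumannBook} J.~von Neumann, \emph{Continuous geometry}, Princeton Mathematical Series 25, Princeton University Press, 1960.

\bibitem{RodgersSaxl} D.\,M.~Rodgers and J.~Saxl, \emph{Products of conjugacy classes in the special linear groups}, Comm. Algebra \textbf{31} (2003), 4623--4638.

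\bibitem{SchneiderGAFA} F.\,M.~Schneider, \emph{Concentration of invariant means and dynamics of chain stabilizers in continuous geometries}, Geom. Funct. Anal. \textbf{33} (2023), 1608--1681.

\bibitem{Schneider25} F.\,M.~Schneider, \emph{Geometric properties of unit groups of von Neumann's continuous rings}, arXiv:2509.01556.

\bibitem{SchneiderSimple} F.\,M.~Schneider, \emph{Projective simplicity and Bergman's property for unit groups of continuous rings}, arXiv:2510.23752.

\bibitem{ThomWang} A.~Thom and J.~Wang, \emph{Commutators in continuous regular rings}, arXiv:2609.23510.

\bibitem{VasersteinWheland} L.\,N.~Vaserstein and E.~Wheland, \emph{Commutators and companion matrices over rings of stable rank~$1$}, Linear Algebra Appl. \textbf{142} (1990), 263--277.

\end{thebibliography}

\end{document}
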